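\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{algorithm}{Algorithm}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{defi}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\NN}{{\mathbb N}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bd}{{\bf d}}
\newcommand{\bg}{{\bf g}}
\newcommand{\bh}{{\bf h}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bu}{{\bf u}}
\newcommand{\by}{{\bf y}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bone}{{\bf 1}}
\newcommand{\bzero}{{\bf 0}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\supp}{{\rm supp}}
\newenvironment{proof}{\begin{trivlist}
    \item[\hskip\labelsep{\it Proof.}]}{$\hfill\Box$\end{trivlist}}

\title{Polynomial Lattice Point Sets in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

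\begin{document}

\maketitle

\begin{abstract}
Averaging arguments show that good polynomial lattice point sets exist in every dimension $s$, but for $s\ge3$ their explicit construction has remained
open. The customary search algorithms need a number of steps that is exponential in the degree $m$ of the modulus. This paper gives a deterministic
construction whose running time is polynomial in $m$, for any fixed finite field $\FF_q$ and any fixed dimension. The modulus can be prescribed
arbitrarily, and in particular it may be irreducible. For every fixed $\varepsilon>0$ and all large $m$, the resulting $N=q^m$ points form a
$(t,m,s)$-net with $t\le(s-1+\varepsilon)\log_qm+1$ and have star discrepancy $O(N^{-1}(\log N)^{s-1+\varepsilon})$. Apart from the $\varepsilon$, these are
the bounds obtained by averaging. The construction starts from a trivial generating vector and improves it repeatedly by multiplying its components by
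irreducible polynomials of logarithmic degree.
\end{abstract}

\section{Introduction and basic definitions} \label{sein}

This paper is concerned with the problem of constructing good polynomial lattice point sets. These point sets are due to Niederreiter~\cite{N92b}, and
they are among the standard node sets for quasi-Monte Carlo integration. Accounts of their theory are given in \cite[Chapter~10]{DP10},
\cite[Section~4.4]{N92}, and~\cite{P12}.

Throughout, a prime power $q$ and a dimension $s\ge2$ are fixed, and implied constants may depend on them. We put $\deg(0)=-\infty$. For
$\bd=(d_1,\ldots,d_s)\in\NN_0^s$ we write $|\bd|=d_1+\cdots+d_s$. An \emph{elementary interval of shape} $\bd$ is a set
$\prod_{i=1}^s[a_iq^{-d_i},(a_i+1)q^{-d_i})$ with integers $0\le a_i<q^{d_i}$. Given $N=q^m$ points in $[0,1)^s$, let $Z(J)$ be the number of them that
belong to $J$. The points form a \emph{$(t,m,s)$-net}, with \emph{quality parameter} $t$, if $Z(J)=q^t$ for all elementary intervals $J$ of volume
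$q^{t-m}$. Their \emph{star discrepancy} $D_N^*$ is the supremum of $|Z(J)/N-{\rm vol}(J)|$ over all $J=\prod_{i=1}^s[0,v_i)\subseteq[0,1)^s$. One wants
both $t$ and $D_N^*$ to be small.

\begin{defi} \label{depl} {\rm
Let $f\in\FF_q[x]$ with $\deg(f)=m\ge1$, let $\bg=(g_1,\ldots,g_s)\in\FF_q[x]^s$, and fix a bijection $\psi:\FF_q\to\{0,\ldots,q-1\}$. For each
$a\in\FF_q[x]$ with $\deg(a)<m$, let $c_{ij}(a)$ be the coefficient of $x^{-j}$ in the expansion of $ag_i/f$ in $\FF_q((x^{-1}))$, and form the point
with the coordinates
$$
\sum_{j=1}^m\psi(c_{ij}(a))q^{-j},\qquad 1\le i\le s.
$$
These $q^m$ points constitute the \emph{polynomial lattice point set} $P(\bg,f)$ with \emph{modulus} $f$ and \emph{generating vector} $\bg$.}
\end{defi}

The existence of good generating vectors has long been known. Larcher, Lauss, Niederreiter, and Schmid~\cite{LLNS} showed that
$t\le(s-1)\log_qm+O(1)$ can be achieved for irreducible $f$. The bound $D_N^*=O(N^{-1}(\log N)^{s-1}\log\log N)$ was obtained by Larcher~\cite{L93} for
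$f=x^m$ and by Kritzer and Pillichshammer~\cite{KP12} for moduli coprime to $x$. All these results rest on averaging. For $s=2$, continued fractions yield
optimal generating vectors for suitable moduli, whereas for $s\ge3$ no explicit construction of comparable quality has been available (see
\cite[p.~305]{DP10}). Instead one uses the component-by-component algorithms of~\cite{DKPS05} and~\cite{DLP05}. They examine all $q^m$ candidates for
each component, and even the fast version of Nuyens and Cools~\cite{NC06} takes about $smq^m$ steps. One may also test random generating vectors until a
good one turns up, but this is not a deterministic construction.

We solve the construction problem in the sense in which the word ``explicit'' is used in coding theory, namely by a deterministic algorithm whose running
time is polynomial in the length of its output. We do not obtain a closed formula for $\bg$.

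\begin{remark} \label{rebch} {\rm
The difficulty lies in keeping $q$ fixed. If $q>sm$, let $\zeta$ generate $\FF_q^*$ and take $f=\prod_{j=1}^m(x-\zeta^j)$ and $g_i=x^{(i-1)m}$. By the
Vandermonde argument behind the BCH bound, a nonzero multiple of $f$ of degree less than $sm$ has more than $m$ terms. Lemma~\ref{ledu} below then gives
$t=0$.}
\end{remark}

The distribution of $P(\bg,f)$ is governed by the \emph{dual lattice}
$$
L(\bg):=\Big\{\bh\in\FF_q[x]^s:\sum_{i=1}^sh_ig_i\equiv0\ ({\rm mod}\ f)\Big\}
$$
and its finite subspaces
$$
V(\bg,\bd):=\{\bh\in L(\bg):\deg(h_i)<d_i\mbox{ for }1\le i\le s\},\qquad\bd\in\NN_0^s.
$$

\begin{defi} \label{defm} {\rm
We define the \emph{figures of merit}
$$
T_j(\bg):=\sum_{|\bd|=m-j}\big(|V(\bg,\bd)|-1\big)\quad(0\le j\le m),\qquad S(\bg):=\sum_{j=0}^mq^jT_j(\bg).
$$}
\end{defi}

These are nonnegative integers, and $T_t(\bg)=0$ implies $T_j(\bg)=0$ for $j\ge t$. The following form of the duality in~\cite{N92b} is standard.

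\begin{lemma} \label{ledu}
If $J$ is an elementary interval of shape $\bd$ with $|\bd|\le m$, then the point set $P(\bg,f)$ satisfies
$$
\big|Z(J)-q^{m-|\bd|}\big|\le q^{m-|\bd|}\big(|V(\bg,\bd)|-1\big).
$$
In particular, $P(\bg,f)$ is a $(t,m,s)$-net whenever $T_t(\bg)=0$.
\end{lemma}

\begin{proof}
The number $Z(J)$ is the size of a fiber of the linear map $a\mapsto(c_{ij}(a))_{1\le i\le s,\,1\le j\le d_i}$. If $h_i=\sum_{j=1}^{d_i}h_{ij}x^{j-1}$,
then $\sum_{i,j}h_{ij}c_{ij}(a)$ is the coefficient of $x^{-1}$ in $a\sum_ih_ig_i/f$. It vanishes for all $a$ exactly if $\bh\in L(\bg)$. Thus the image
of the map has index $|V(\bg,\bd)|$ in $\FF_q^{|\bd|}$. The nonempty fibers have $q^{m-|\bd|}|V(\bg,\bd)|$ elements, and empty fibers occur only if
$|V(\bg,\bd)|\ge2$.
\end{proof}

In Section~\ref{semu} we study what happens to the dual lattice when the components of $\bg$ are multiplied by irreducible polynomials of degree
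$O(\log m)$. There are only polynomially many such modifications, and on average they improve every bad generating vector. Section~\ref{seqp} turns this
into an algorithm that reaches $t\le\lceil2s\log_qm\rceil$ in time $O(m^{3s+3})$. In Section~\ref{sedi} we show that two further multiplications bring
both the quality parameter and the star discrepancy within an $\varepsilon$ of the existence results quoted above.

\section{Multiplication by irreducible polynomials} \label{semu}

From now on, $f$ is an arbitrary modulus of degree $m\ge2^{4s+2}$. We put
$$
\tau:=\lceil2s\log_qm\rceil,\qquad M:=(m+1)^{s-1}.
$$
For each $j$, there are at most $M$ shapes in the sum defining $T_j(\bg)$. The lower bound on $m$ guarantees that $\tau\le m$ and
\begin{equation} \label{eqm0}
(8m)^sMq^{-\tau}\le\frac{2^{4s-1}}{m}\le\frac18.
\end{equation}

We call $\bg$ \emph{admissible} if all its components are coprime to $f$. We write $\bone=(1,\ldots,1)$ and $\supp(\bh)=\{i:h_i\ne0\}$. For a nonempty set
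$I\subseteq\{1,\ldots,s\}$, let $L_I(\bg)$ and $V_I(\bg,\bd)$ consist of those vectors in $L(\bg)$ and $V(\bg,\bd)$, respectively, whose support is
contained in $I$, and let $d_I=\sum_{i\in I}d_i$. We need the classical reduction theory of lattices over $\FF_q[x]$ (see~\cite{Le85} and~\cite{Ma41}) in
the following form.

\begin{lemma} \label{lerb}
Let $\bg$ be admissible, let $I$ be nonempty, and let $\bd\in\NN_0^s$. Then there are an $\FF_q[x]$-basis $\bb_1,\ldots,\bb_{|I|}$ of $L_I(\bg)$ and
integers $\mu_1,\ldots,\mu_{|I|}$ with sum $m-d_I$ such that, for all $n\in\NN_0$,
$$
V_I(\bg,\bd+n\bone)=\Big\{\sum_lc_l\bb_l:c_l\in\FF_q[x],\ \deg(c_l)<n-\mu_l\Big\}.
$$
Consequently,
\begin{equation} \label{eqdi}
\dim V_I(\bg,\bd+n\bone)=\sum_l\max(0,n-\mu_l).
\end{equation}
\end{lemma}

\begin{proof}
The module $L_I(\bg)$ is the kernel of a surjection $\FF_q[x]^I\to\FF_q[x]/(f)$. Hence it is free of rank $|I|$, and the determinant of any basis has
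degree $m$. Put $\delta(\bh)=\max_{i\in I}(\deg(h_i)-d_i)$, choose a basis for which $\sum_l\delta(\bb_l)$ is minimal, and let $\mu_l=\delta(\bb_l)$. Attach
to $\bb_l$ the vector in $\FF_q^I$ whose $i$th entry is the coefficient of $x^{d_i+\mu_l}$ in the $i$th component of $\bb_l$. These vectors are linearly
independent. Indeed, given a dependence relation, we could take a $\bb_l$ with largest $\mu_l$ occurring in it and lower $\delta(\bb_l)$ by adding multiples
of the other basis vectors. The independence shows that the determinant has degree $d_I+\sum_l\mu_l$ and that
$\delta(\sum_lc_l\bb_l)=\max_l(\deg(c_l)+\mu_l)$. Since $V_I(\bg,\bd+n\bone)$ is defined in $L_I(\bg)$ by $\delta(\bh)<n$, the lemma follows.
\end{proof}

For an integer $e$ with $\tau\le e\le m$, let $\cP_e$ be the set of monic irreducible polynomials over $\FF_q$ of degree $e$ that do not divide $f$, and put
$$
\beta_e:=4mq^{-e}.
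$$
All random choices below are uniform and independent, and $\EE$ denotes the expected value.

\begin{lemma} \label{lepr}
Let $\tau\le e\le m$. Then $|\cP_e|\ge q^e/(2e)$. A given nonzero polynomial of degree at most $2m$ is divisible by a random $p\in\cP_e$ with probability at
most $\beta_e$.
\end{lemma}

\begin{proof}
At most $2q^{e/2}$ elements of $\FF_{q^e}$ have degree less than $e$ over $\FF_q$, and at most $m$ are roots of $f$. In view of $q^e\ge m^4$, we get
$e|\cP_e|\ge q^e-2q^{e/2}-m\ge q^e/2$. The given polynomial has at most $2m/e$ divisors in $\cP_e$.
\end{proof}

Products of vectors are formed componentwise. If $\bg$ is admissible and $\bp\in\cP_e^s$, then $\bp\bg$ is admissible, and $\bh\mapsto\bp\bh$ is a
support-preserving bijection
\begin{equation} \label{eqbi}
V(\bp\bg,\bd)\longrightarrow\{\by\in V(\bg,\bd+e\bone):p_i\mid y_i\mbox{ for }1\le i\le s\}.
\end{equation}
Thus we first enlarge the space and then impose divisibility conditions. The next lemma compares the two effects.

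\begin{lemma} \label{leco}
Let $\bg$ be admissible, let $\tau\le e\le m$, and let $|\bd|\le m$. Then
$$
\sum_{\bzero\ne\by\in V(\bg,\bd+e\bone)}\beta_e^{|\supp(\by)|}\le(8m)^s\big(q^{-e}|V(\bg,\bd)|+q^{|\bd|-m}\big).
$$
\end{lemma}

\begin{proof}
The vectors with support exactly $I$ contribute at most
$$
(4m)^sq^{-e|I|}\,|V_I(\bg,\bd+e\bone)|.
$$
We apply Lemma~\ref{lerb}. If $\mu_l\le e$ for all $l$, then~\eqref{eqdi} yields
$$
\dim V_I(\bg,\bd+e\bone)=e|I|+d_I-m,
$$
and the contribution is at most $(4m)^sq^{|\bd|-m}$. Otherwise, one term in~\eqref{eqdi} is $0$ both for $n=0$ and for $n=e$, while each of the other
terms grows by at most $e$. Then
$$
\dim V_I(\bg,\bd+e\bone)\le\dim V(\bg,\bd)+e(|I|-1),
$$
and the contribution is at most $(4m)^sq^{-e}|V(\bg,\bd)|$. There are fewer than $2^s$ sets $I$.
\end{proof}

\begin{coro} \label{coco}
Let $\bg$ be admissible, let $\tau\le e\le m$, and let $\bp\in\cP_e^s$ be random. Then
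$$
\EE\,T_\tau(\bp\bg)\le\sum_{|\bd|=m-\tau}\ \sum_{\bzero\ne\by\in V(\bg,\bd+e\bone)}\beta_e^{|\supp(\by)|}\le\frac18T_\tau(\bg)+\frac14.
$$
In particular, if $T_\tau(\bg)=0$, then $T_\tau(\bp\bg)=0$ with probability at least $3/4$.
\end{coro}

\begin{proof}
The first inequality follows from~\eqref{eqbi} and Lemma~\ref{lepr}. By Lemma~\ref{leco}, the double sum is at most
$$
(8m)^s\big(q^{-e}(T_\tau(\bg)+M)+Mq^{-\tau}\big),
$$
and so~\eqref{eqm0} gives the second inequality. The last assertion is Markov's inequality.
\end{proof}

\begin{remark} \label{rema} {\rm
Inequalities stating that an averaging operator shrinks a height function, up to an additive constant, are a familiar tool on spaces of real lattices.
They go back to Eskin, Margulis, and Mozes~\cite{EMM} and were applied to random walks by Eskin and Margulis~\cite{EM04}. Corollary~\ref{coco} is an
inequality of this type for moves that preserve the modulus.}
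\end{remark}

\section{A construction with small quality parameter} \label{seqp}

Corollary~\ref{coco} already shows that a search through $\cP_\tau^s$ lowers $T_\tau(\bg)$ whenever this number is positive. It is cheaper to select the
$s$ multipliers one at a time by the method of pessimistic estimators~\cite{Ra88}. For $0\le i\le s$, let $\bone_i$ be the vector consisting of $i$ zeros
followed by $s-i$ ones, let $w_i(\by)$ be the number of nonzero polynomials among $y_{i+1},\ldots,y_s$, and put
$$
U_i(\bg):=\sum_{|\bd|=m-\tau}\ \sum_{\bzero\ne\by\in V(\bg,\bd+\tau\bone_i)}\beta_\tau^{w_i(\by)}.
$$

\begin{algorithm} \label{alg1} {\rm
The input is a modulus $f$ of degree $m\ge2^{4s+2}$.\\
1. Put $\bg=(1,\ldots,1)$.\\
2. If $T_\tau(\bg)=0$, output $\bg$ and stop.\\
3. For $i=1,\ldots,s$ in turn, find $p\in\cP_\tau$ minimizing $U_i((g_1,\ldots,pg_i,\ldots,g_s))$ and replace $g_i$ by the remainder of $pg_i$ modulo $f$.
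Then return to Step~2.}
\end{algorithm}

Here and below, ties are broken by a fixed ordering of the candidates.

\begin{theorem} \label{thqp}
Let $q$ be a prime power, let $s\ge2$, and let $f\in\FF_q[x]$ have degree $m\ge2^{4s+2}$. Then Algorithm~\ref{alg1} stops after $O(m^{3s+3})$ operations.
Its output $\bg$ is admissible, and $P(\bg,f)$ is a $(t,m,s)$-net with $t=\lceil2s\log_qm\rceil$.
\end{theorem}

\begin{proof}
The vector $\bg$ remains admissible throughout, and reduction modulo $f$ does not affect $L(\bg)$. As in~\eqref{eqbi}, multiplying the $i$th component by
$p$ maps $V((g_1,\ldots,pg_i,\ldots,g_s),\bd+\tau\bone_i)$ bijectively onto the set of $\by\in V(\bg,\bd+\tau\bone_{i-1})$ with $p\mid y_i$. For random
$p\in\cP_\tau$, this divisibility has probability $1$ if $y_i=0$ and at most $\beta_\tau$ otherwise. Therefore
$$
\EE\,U_i((g_1,\ldots,pg_i,\ldots,g_s))\le U_{i-1}(\bg),
$$
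and the minimizing $p$ does at least as well as the average.

Suppose that one execution of Step~3 transforms $\bg$ into $\bg'$. We combine the $s$ inequalities just obtained with Corollary~\ref{coco}. Since
$U_s=T_\tau$ and $T_\tau(\bg)\ge1$, this gives
$$
T_\tau(\bg')=U_s(\bg')\le U_0(\bg)\le\frac18T_\tau(\bg)+\frac14\le\frac38T_\tau(\bg).
$$
Initially we have $T_\tau(\bg)\le Mq^m$. Hence the integer $T_\tau(\bg)$ is $0$ after $O(m)$ executions of Step~3, and Lemma~\ref{ledu} yields the net
property.

It remains to count operations. The dimension of each space $V_I(\bg,\bd+\tau\bone_i)$ is found in $O(m^3)$ operations by Gaussian elimination on a matrix
with $m$ rows and $O(m)$ columns. Inclusion and exclusion then gives the number of vectors with each support, and all integers involved have $O(m)$ digits.
Thus one value of $U_i$ costs $O(m^{s+2})$ operations. An execution of Step~3 needs at most $sq^\tau=O(m^{2s})$ such values. The set $\cP_\tau$ is listed
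once, by trial division, within the stated bound.
\end{proof}

\section{A refined construction with small discrepancy} \label{sedi}

We first record that $S(\bg)$ controls both quantities of interest. The discrepancy bound comes from the usual decomposition of an interval into elementary
intervals (compare with~\cite{L93}).

\begin{lemma} \label{leds}
The point set $P(\bg,f)$ is a $(t,m,s)$-net for every integer $t$ with $0\le t\le m$ and $q^t>S(\bg)$. With $N=q^m$, its star discrepancy satisfies
$$
ND_N^*=O\big(m^{s-1}+S(\bg)\big).
$$
\end{lemma}

\begin{proof}
If $q^t>S(\bg)$, then $T_t(\bg)=0$, which proves the first part. For the second part, it suffices by continuity to consider $J=\prod_i[0,v_i)$ with all
$v_i<1$. The digit expansion of $v_i$ splits $[0,v_i)$ into sets $J_{i,d}$, $d\ge1$, where $J_{i,d}$ consists of fewer than $q$ elementary intervals of
length $q^{-d}$. For each $r\ge0$, all $J_{i,d}$ with $d>r$ lie in one elementary interval $K_{i,r}$ of length $q^{-r}$.

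Let $J'$ be the union of the products $\prod_iJ_{i,d_i}$ with $|\bd|\le m$. It is a disjoint union of elementary intervals, at most $q^s$ of each shape.
Hence $|Z(J')-N{\rm vol}(J')|\le q^sS(\bg)$ by Lemma~\ref{ledu}. If $|\bd|>m$, let $i$ be the least index with $d_1+\cdots+d_i>m$. Then the corresponding
product lies in
$$
J_{1,d_1}\times\cdots\times J_{i-1,d_{i-1}}\times K_{i,m-d_1-\cdots-d_{i-1}}\times[0,1)^{s-i}.
$$
Thus $J\setminus J'$ is covered by elementary intervals of volume $q^{-m}$, at most $sq^s$ of each shape. By Lemma~\ref{ledu}, both $Z(J\setminus J')$ and
$N{\rm vol}(J\setminus J')$ are at most $sq^s(M+T_0(\bg))$.
\end{proof}

We call a pair $(I,\bd)$ \emph{critical} if $I$ is nonempty, $|\bd|\le m$, and $d_I>m-\tau$. There are at most $2^s\tau M$ critical pairs. For these pairs,
a vector produced by Algorithm~\ref{alg1} allows exact counting.

\begin{lemma} \label{leex}
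Let $\bg$ be admissible with $T_\tau(\bg)=0$, let $(I,\bd)$ be critical, and let $n\ge s\tau$. Then
$$
|V_I(\bg,\bd+n\bone)|=q^{n|I|+d_I-m}.
$$
If moreover $i\in I$ and $a\in\FF_q[x]$ is coprime to $f$ with $\deg(a)\le n-s\tau$, then the proportion of vectors $\by$ in this space with $a\mid y_i$ is
exactly $q^{-\deg(a)}$.
\end{lemma}

\begin{proof}
Choose $\bd'\le\bd$ (componentwise) with $|\bd'|=m-\tau$. The space $V(\bg,\bd')=\{\bzero\}$ is cut out of $V(\bg,\bd)$ by at most $\tau$ linear
equations, and so $\dim V(\bg,\bd)\le\tau$. By~\eqref{eqdi} with $n=0$, all $\mu_l$ in Lemma~\ref{lerb} are at least $-\tau$. Their sum is $m-d_I<\tau$,
and therefore all of them are at most $s\tau$. The first assertion now follows from~\eqref{eqdi}.

The map $L_I(\bg)\to\FF_q[x]/(a)$ sending $\by$ to the class of $y_i$ is $\FF_q[x]$-linear. It is surjective because $L_I(\bg)$ contains $f$ times the $i$th
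unit vector. Since $n-\mu_l\ge\deg(a)$, each coefficient $c_l$ in Lemma~\ref{lerb} runs through all residue classes modulo $a$. Hence the restriction of the
map to $V_I(\bg,\bd+n\bone)$ is still surjective.
\end{proof}

The loss in Theorem~\ref{thqp} stems from the factor $m$ in $\beta_e$, which allows for polynomials having very many divisors in $\cP_e$. A preliminary
multiplication by irreducible polynomials of larger degree makes such polynomials rare in the relevant part of the dual lattice. To see this, we count
products of several divisors, as in Erd\H{o}s's treatment of divisor sums~\cite{Er52}. Fix $0<\varepsilon\le1$ and put
$$
e:=s\tau,\qquad k:=\lceil6s^2/\varepsilon\rceil,\qquad W:=m^{\varepsilon/(2s)}.
$$
We assume that $m$ is so large that $(k+1)e\le m$ and $W\ge k$. Implied constants may now depend on $\varepsilon$ as well.

\begin{algorithm} \label{alg2} {\rm
The input is a modulus $f$ of degree $m$ as above.\\
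1. Compute $\bg$ by Algorithm~\ref{alg1}.\\
2. Find $\bu\in\cP_{ke}^s$ and $\bp\in\cP_e^s$ minimizing $S(\bp\bu\bg)$, and output $\bg^*=\bp\bu\bg$, reduced modulo $f$.}
\end{algorithm}

\begin{theorem} \label{thdi}
Let $q$ be a prime power, let $s\ge2$, and let $0<\varepsilon\le1$. For every $f\in\FF_q[x]$ whose degree $m$ is sufficiently large in terms of $q$, $s$,
and $\varepsilon$, Algorithm~\ref{alg2} runs in time polynomial in $m$, and its output satisfies
$$
S(\bg^*)\le m^{s-1+\varepsilon}.
$$
Consequently, $P(\bg^*,f)$ is a $(t,m,s)$-net with
$$
t\le(s-1+\varepsilon)\log_qm+1,
$$
and with $N=q^m$ its star discrepancy satisfies
$$
D_N^*=O\big(N^{-1}(\log N)^{s-1+\varepsilon}\big).
$$
\end{theorem}

\begin{proof}
In Step~2 there are at most $q^{s(k+1)e}\le(qm^{2s})^{s^2(k+1)}$ candidates, and $S$ is evaluated for each of them by $O(m^s)$ Gaussian eliminations. Thus
the running time is polynomial. In view of Lemma~\ref{leds}, it remains to show that some candidate has $S(\bp\bu\bg)\le m^{s-1+\varepsilon}$.

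Choose $\bu$ and $\bp$ at random. Let $A$ be the event that $T_\tau(\bu\bg)=0$, and let $B$ be the event that $T_\tau(\bu\bg)=T_\tau(\bp\bu\bg)=0$. By two
applications of Corollary~\ref{coco}, the probability of $B$ is at least $9/16$. For a critical pair $(I,\bd)$, let $X(I,\bd)$ be the number of
$\bh\in V(\bp\bu\bg,\bd)$ with support exactly $I$. We claim that for large $m$,
\begin{equation} \label{eqcl}
\EE\big(1_AX(I,\bd)\big)\le2(2eW)^sq^{|\bd|-m}.
\end{equation}
Call a nonzero polynomial \emph{rich} if it has more than $W$ divisors in $\cP_e$. We divide the vectors $\bh$ into two classes according to whether
$\by=\bp\bh$ has a rich component.

Consider first the vectors $\bh$ for which $\by$ has no rich component. Fix $\bu$ such that $A$ holds. The vector $\by$ lies in
$V_I(\bu\bg,\bd+e\bone)$, and by Lemma~\ref{leex} applied to $\bu\bg$, this space has $q^{e|I|+d_I-m}$ elements. Let $\by$ be an element with support $I$ and
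without rich components. By Lemma~\ref{lepr}, the probability that $p_i\mid y_i$ for all $i\in I$ is at most $(2eWq^{-e})^{|I|}$. Hence the first class
contributes at most $(2eW)^sq^{d_I-m}$ to the left-hand side of~\eqref{eqcl}.

For $\bh$ in the second class, the vector $\bz=\bu\bp\bh$ has support $I$ and a rich component, and it lies in the space
$$
Y:=V_I(\bg,\bd+(k+1)e\bone),
$$
which does not depend on the random choices. Lemma~\ref{leex} applied to $\bg$ gives $|Y|=q^{(k+1)e|I|+d_I-m}$. Fix $i\in I$ and count the pairs $(\bz,a)$
in which $\bz\in Y$, the polynomial $a$ is a product of $k$ distinct members of $\cP_e$, and $a\mid z_i$. There are at most $q^{ke}$ such polynomials $a$.
Each is coprime to $f$ and has degree $ke=(k+1)e-s\tau$, and so by Lemma~\ref{leex} it occurs in exactly $q^{-ke}|Y|$ pairs. The number of pairs is thus at
most $|Y|$. On the other hand, every $\bz$ with rich $z_i$ occurs in at least $(W/k)^k$ pairs. It follows that at most $s(k/W)^k|Y|$ vectors in $Y$ have a
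rich component.

The components of a vector in $Y$ have degree less than $2m$. By Lemma~\ref{lepr}, a given $\bz\in Y$ with support $I$ therefore satisfies $p_i\mid z_i$ and
$u_i\mid z_i$ for all $i\in I$ with probability at most
$$
(\beta_e\beta_{ke})^{|I|}\le(4m)^{2s}q^{-(k+1)e|I|}.
$$
Consequently, the expected size of the second class is at most
$$
s(k/W)^k(4m)^{2s}q^{d_I-m}.
$$
Since $W^k\ge m^{3s}$, this is at most $q^{d_I-m}$ for large $m$. As $d_I\le|\bd|$, the claim~\eqref{eqcl} is established.

Now suppose that $B$ holds, that $|\bd|\le m$, and that $\bh\in V(\bp\bu\bg,\bd)$ has nonempty support $I$. If we had $d_I\le m-\tau$, then $\bh$ would be
counted by $T_\tau(\bp\bu\bg)$, which is $0$. Hence $(I,\bd)$ is critical. Using $B\subseteq A$ and~\eqref{eqcl}, we obtain
\begin{eqnarray*}
\EE\big(1_BS(\bp\bu\bg)\big)&\le&\sum_{(I,\bd)\ {\rm critical}}q^{m-|\bd|}\,\EE\big(1_AX(I,\bd)\big)\\
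&\le&2^{s+1}\tau M(2eW)^s\ =\ O\big(m^{s-1+\varepsilon/2}(\log m)^{s+1}\big).
\end{eqnarray*}
The left-hand side is at least $\frac9{16}S(\bg^*)$, and so $S(\bg^*)\le m^{s-1+\varepsilon}$ for large $m$.
\end{proof}

The same generating vector also serves for integrands of higher Walsh smoothness. For $\alpha>1$, put
$$
P_\alpha(\bg):=\sum_{\bzero\ne\bh\in L(\bg)}\ \prod_{i\in\supp(\bh)}q^{-\alpha\deg(h_i)}.
$$
For prime $q$, this is the squared worst-case error minimized in~\cite{DKPS05}, with all weights equal to $1$.

\begin{coro} \label{cowa}
The vector $\bg^*$ in Theorem~\ref{thdi} satisfies, simultaneously for all $\alpha>1$,
$$
P_\alpha(\bg^*)=O_\alpha\big(N^{-\alpha}(\log N)^{\alpha(s-1+\varepsilon)}\big).
$$
\end{coro}

\begin{proof}
Let $\bd(\bh)$ be the least shape $\bd$ with $\bh\in V(\bg^*,\bd)$. The term belonging to $\bh$ is at most $q^{\alpha s}q^{-\alpha|\bd(\bh)|}$. The sum of
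$q^{-|\bd(\bh)|}$ over the nonzero $\bh$ with $|\bd(\bh)|\le m$ is at most $S(\bg^*)/N$, and so these vectors contribute
$O_\alpha((S(\bg^*)/N)^\alpha)$. Let $j\ge1$. If $\bd'\le\bd$ with $|\bd'|=m$ and $|\bd|=m+j$, then $|V(\bg^*,\bd)|\le q^j|V(\bg^*,\bd')|$, and each $\bd'$
occurs for at most $(j+1)^{s-1}$ shapes $\bd$. Hence at most $(j+1)^{s-1}q^j(M+T_0(\bg^*))$ vectors have $|\bd(\bh)|=m+j$. Summation over $j$ shows that
the remaining vectors contribute $O_\alpha(N^{-\alpha}(M+S(\bg^*)))$.
\end{proof}

Our algorithms are not meant to compete with the fast component-by-component search at the sizes used in practice. The exponent in the running time of
Algorithm~\ref{alg2}, which we have not tried to optimize, is of order $s^5/\varepsilon$. It remains open whether the $\varepsilon$ in Theorem~\ref{thdi}
can be removed for arbitrary moduli, and whether $t=O(s\log m)$ can be attained by a closed formula or in time polynomial in both $s$ and $m$.

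\begin{thebibliography}{99}

\bibitem{DKPS05} J. Dick, F.Y. Kuo, F. Pillichshammer, and I.H. Sloan, Construction algorithms for polynomial lattice rules for multivariate integration,
\emph{Math. Comp.} 74 (2005), 1895--1921.

\bibitem{DLP05} J. Dick, G. Leobacher, and F. Pillichshammer, Construction algorithms for digital nets with low weighted star discrepancy,
\emph{SIAM J. Numer. Anal.} 43 (2005), 76--95.

\bibitem{DP10} J. Dick and F. Pillichshammer, \emph{Digital Nets and Sequences: Discrepancy Theory and Quasi-Monte Carlo Integration}, Cambridge
University Press, Cambridge, 2010.

\bibitem{Er52} P. Erd\H{o}s, On the sum $\sum_{k=1}^xd(f(k))$, \emph{J. London Math. Soc.} 27 (1952), 7--15.

\bibitem{EM04} A. Eskin and G. Margulis, Recurrence properties of random walks on finite volume homogeneous manifolds, in \emph{Random Walks and
Geometry}, pp. 431--444, de Gruyter, Berlin, 2004.

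\bibitem{EMM} A. Eskin, G. Margulis, and S. Mozes, Upper bounds and asymptotics in a quantitative version of the Oppenheim conjecture,
\emph{Ann. of Math.} 147 (1998), 93--141.

\bibitem{KP12} P. Kritzer and F. Pillichshammer, Low discrepancy polynomial lattice point sets, \emph{J. Number Theory} 132 (2012), 2510--2534.

\bibitem{L93} G. Larcher, Nets obtained from rational functions over finite fields, \emph{Acta Arith.} 63 (1993), 1--13.

\bibitem{LLNS} G. Larcher, A. Lauss, H. Niederreiter, and W.Ch. Schmid, Optimal polynomials for $(t,m,s)$-nets and numerical integration of multivariate
Walsh series, \emph{SIAM J. Numer. Anal.} 33 (1996), 2239--2253.

\bibitem{Le85} A.K. Lenstra, Factoring multivariate polynomials over finite fields, \emph{J. Comput. System Sci.} 30 (1985), 235--248.

\bibitem{Ma41} K. Mahler, An analogue to Minkowski's geometry of numbers in a field of series, \emph{Ann. of Math.} 42 (1941), 488--522.

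\bibitem{N92b} H. Niederreiter, Low-discrepancy point sets obtained by digital constructions over finite fields, \emph{Czechoslovak Math. J.} 42 (1992),
143--166.

\bibitem{N92} H. Niederreiter, \emph{Random Number Generation and Quasi-Monte Carlo Methods}, SIAM, Philadelphia, 1992.

\bibitem{NC06} D. Nuyens and R. Cools, Fast component-by-component construction, a reprise for different kernels, in \emph{Monte Carlo and Quasi-Monte
Carlo Methods 2004}, pp. 373--387, Springer, Berlin, 2006.

\bibitem{P12} F. Pillichshammer, Polynomial lattice point sets, in \emph{Monte Carlo and Quasi-Monte Carlo Methods 2010}, pp. 189--210, Springer,
Berlin, 2012.

\bibitem{Ra88} P. Raghavan, Probabilistic construction of deterministic algorithms: approximating packing integer programs, \emph{J. Comput. System Sci.}
37 (1988), 130--143.

\end{thebibliography}

\end{document}
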